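# Unbiased forward-only state transport for nonreversible Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forward-only quantum walks for nonreversible Markov chains select Perron states. Drif's multistage preparation along these states has error bound $b_0+b_\ell+\epsilon$, where the endpoint biases $b_0,b_\ell$ do not decrease with the number of queries. We remove both biases without a time-reversed or powered transition oracle. The construction needs reference weights that approximate the unknown stationary law within a factor $R$. It unfolds the chain onto its tree of backward histories, where a reversible quantum walk erases the trajectory. For bounded local parameters, the added cost is $\widetilde O(\tau\sqrt R)$ queries, where $\tau$ is the separation mixing time. This cost is paid only at the endpoints and is polylogarithmic in $1/\epsilon$. We prove a matching lower bound $\Omega(\tau\sqrt R)$, which holds even when Perron transport has constant cost and small bias.

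## I. Introduction

The quantum sample (QSAMPLE) of a distribution $\pi$ on a finite set $\Omega$ is

$$|\pi\rangle=\sum_x\sqrt{\pi(x)}\,|x\rangle .$$

If $\pi$ is stationary for a reversible chain, a quantum walk reflects about this state, and a slowly varying sequence of chains prepares it [1–4].

For nonreversible chains, Claudon, Piquemal, and Monmarché [5] gave two reflections. The first selects $|\pi\rangle$ but needs an oracle for the time reversal $P^\star$, whose entries contain the ratios $\pi(y)/\pi(x)$. The second uses forward transitions only and selects the Perron state of the flat discriminant. Drif [6] transported these Perron states along a schedule and showed that only the two endpoint biases enter the final error bound. A clean oracle for a high power of the chain reduces the bias, but it is a separate resource. Metropolizing the chain or applying quantum rejection sampling [7] requires the exact stationary weights, which are usually unknown out of equilibrium.

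We show that crude weights suffice. Theorem 1 replaces the error $b_0+b_\ell+\epsilon$ by $\epsilon$ and leaves the intermediate stages unchanged. Theorem 2 shows that the added cost is optimal, up to logarithms, jointly in the mixing time and the quality of the weights.

The construction uses several earlier ideas. Sinclair and Jerrum [8] turned crude counts into accurate samples with a reversible walk on a tree, and Rohatgi et al. [9] extended that walk to value-guided sampling. Aharonov and Ta-Shma [10] connected QSAMPLEs with approximate counting. Quantum walks with a weighted root appear in Refs. [11,12]. The posterior isometry below is a coherent Bayes inverse, related to the Petz-map algorithm of Ref. [13]. The lower bound uses a form of index erasure [14,15] and Zhandry's purified-oracle method [16].

## II. Transport without endpoint bias

### A. Access and reference weights

Let $P$ be ergodic with stationary law $\pi$, and put $\Pi_\pi=|\pi\rangle\langle\pi|$. We use the oracle

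$$O_P|x\rangle|0\rangle=|x\rangle\sum_y\sqrt{P(x,y)}\,|y\rangle ,$$

its inverse, and their controlled versions.

A *reference* is a coherently computable function $w>0$. Its law is $\rho=w/\sum_xw(x)$; the normalizing constant is never needed. We assume known numbers $U,V,\kappa\ge1$ such that

$$\pi/V\le\rho\le U\pi,\qquad R:=UV, \tag{1}$$

$$w(y)P(y,x)\le\kappa\,w(x)G(x,y)\quad\text{for all }x,y. \tag{2}$$

Here $G$ is a proposal kernel with oracle $O_G$. The default is $G=P$. A known kernel of allowed moves can be used when $P$ has one-way transitions. Every ergodic chain satisfies (1) and (2) for some parameters, for example with $w\equiv1$ and uniform $G$.

Two access models are covered by a cost factor $c$:

- If entries of $P$ and $G$ can be evaluated, then $c=1$.
- If only $O_P$ and $w$ are available, we take $G=P$ and $c=p^{-1/2}$, where $p$ is a lower bound on the positive entries of $P$.

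Each oracle call or evaluation counts as one query.

For mixing, we assume either an integer $\tau$ with

$$P^\tau(x,y)\ge\pi(y)/2\quad\text{for all }x,y, \tag{3}$$

or a lower bound on the pseudo-spectral gap $\gamma_\infty=\max_k\gamma(P^k(P^\star)^k)/k$, where $\gamma(\cdot)$ is the spectral gap [17]. Define

$$C^{\rm hist}=c\sqrt\kappa\,\min\{\tau\sqrt R,\ R/\gamma_\infty\}. \tag{4}$$

The notation $\widetilde O$ hides polylogarithms of these parameters, the schedule parameters, and the inverse error.

### B. Multistage preparation

The flat discriminant is $D(x,y)=\sqrt{P(x,y)P(y,x)}$. When it is primitive, write $\omega>\lambda_2(D)$ for its two largest eigenvalues and $|\mu\rangle$ for its Perron state. The bias is $b=(1-\langle\mu|\pi\rangle^2)^{1/2}$.

For a schedule $P_0,\dots,P_\ell$, Ref. [6] makes the following assumption.

**(H)** Each stage has a primitive flat discriminant, possibly of a supplied power of $P_i$. Certified spectral bounds give $1-\omega\le(1-\lambda_2(D))/16$ and determine the gap within a constant factor. Bounds $0<\underline q_i\le\langle\mu_i|\mu_{i+1}\rangle^2$ are known.

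Write $S_\phi(\Pi)=I+(e^{i\phi}-1)\Pi$ for the selective phase. Under (H), a phase about $|\mu_i\rangle$ costs $\widetilde O(C_i^{\rm flat})$, where $C_i^{\rm flat}$ is the cost of one stage-$i$ oracle call divided by $\sqrt{1-\lambda_2(D)/\omega}$ [6, Proposition 2]. Put

$$C_{\rm tr}=\sum_{i=0}^{\ell-1}\frac{\max\{C_i^{\rm flat},C_{i+1}^{\rm flat}\}}{\sqrt{\underline q_i}} .$$

Starting from $|\pi_0\rangle$, Ref. [6] reaches trace distance $b_0+b_\ell+\epsilon$ from $|\pi_\ell\rangle$ at cost $\widetilde O(C_{\rm tr})$.

**Theorem 1 (Unbiased forward-only transport).** Assume (H). Suppose that $P_0$ and $P_\ell$ have the data of Sec. II A and known bias bounds $\overline b_0,\overline b_\ell<1$. For every $\epsilon\in(0,1)$, one copy of $|\pi_0\rangle$ can be mapped to a state $\sigma$ with

$$D_{\rm tr}(\sigma,\Pi_{\pi_\ell})\le\epsilon$$

at cost

$$\widetilde O\Bigg(C_{\rm tr}+\sum_{i\in\{0,\ell\}}\frac{C_i^{\rm flat}+C_i^{\rm hist}}{\sqrt{1-\overline b_i^{\,2}}}\Bigg). \tag{5}$$

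If a phase about $|\pi_0\rangle$ is directly available, as for the uniform state, then stage $0$ needs no reference and $C_0^{\rm hist}$ is omitted.

The biases need not be small. They now affect only the cost of two amplification steps. Appendix C gives the proof.

### C. Optimality of the endpoint cost

**Theorem 2 (Cost of removing the bias).** For every $\beta>0$ there is $\epsilon_0>0$ with the following property. For all integers $K\ge2$ and $L\ge1+\log_2K$, there is a family of schedules $(P_0,P_1)$ such that:

1. (H) holds with one-step oracles, $C_{\rm tr}=O(1)$, $b_0=0$, and $b_1\le\beta$.
2. All members share $P_0$ and a reference for $P_1$, with $G=P_1$, $\kappa=O(1)$, $R=O(K)$, and $\tau=O(L)$.
3. Every algorithm that prepares $|\pi_1\rangle$ within trace distance $\epsilon_0$ on all members makes $\Omega(L\sqrt K)$ one-step queries.

The bound allows entry evaluation and arbitrary residual workspace. Implicit constants depend only on $\beta$.

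With entry evaluation and $\kappa$ bounded by a sufficiently large constant, the worst-case cost of removing the bias is therefore $\widetilde\Theta(\tau\sqrt R)$. In particular, the parameters in (H) alone cannot control it.

A clean oracle for $P^j$, with $j$ a large constant multiple of $\tau$, would give an accurate QSAMPLE in one call. Synthesizing such an oracle thus also needs $\Omega(\tau\sqrt R)$ one-step queries in the worst case. Section V defines the family, and Appendix E proves the theorem.

## III. History-tree realization of the stationary phase

### A. Forward and posterior histories

Fix $t\ge1$, and put $\rho_s=\rho P^s$ and $u_s=\rho_s/\pi$. A *history* of depth $s\le t$ is a sequence $h=(x_0,\dots,x_s)$, indexed backward in time. Its root is $x_0$ and its weight is

$$m(h)=\rho(x_s)\prod_{j=1}^sP(x_j,x_{j-1}).$$

If $h$ ends at $y$, its extensions by $j$ further states have total weight

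$$m(h)\,\rho_j(y)/\rho(y). \tag{6}$$

Define two isometries into the span of depth-$t$ histories:

$$F|y\rangle=\sum_{h:\,x_t=y}\sqrt{\frac{m(h)}{\rho(y)}}\,|h\rangle,\qquad B|x\rangle=\sum_{h:\,x_0=x}\sqrt{\frac{m(h)}{\rho_t(x)}}\,|h\rangle .$$

The forward isometry $F$ takes $t$ calls to $O_P$. The posterior isometry $B$ prepares the past given the present. They satisfy $F|\rho\rangle=B|\rho_t\rangle$.

Let $\mathcal D(x,y)=\sqrt{\pi(x)/\pi(y)}\,P(x,y)$ and $\delta_t=\|\mathcal D^t-\Pi_\pi\|$.

**Lemma 1 (Overlap of the two isometries).**

$$\big\|F^\dagger B-|\rho\rangle\langle\pi|\big\|\le2\sqrt R\,\delta_t .$$

The proof is in Appendix C. It remains to implement $B$ without knowing $\rho_t$ or $P^\star$.

### B. A reversible walk on backward histories

The histories of positive weight with root $x$ form a tree $\mathcal T_x$. We use one of two sequences of level factors:

$$\text{(I)}\quad a_s=\min\{U,2^{s/\tau}\},\qquad\qquad\text{(II)}\quad a_s=1 .$$

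For a parameter $\lambda\ge1$, put $d_0=\lambda$, $d_t=t$, and $d_s=1$ otherwise. A history of depth $s$ has mass $M(h)=d_sa_sm(h)$.

Label each edge by its deeper endpoint. If $h$ has depth $s$, the edge to its extension $hy$ carries the qubit state

$$|\chi_{hy}\rangle=\frac{|0\rangle+\sqrt r\,|1\rangle}{\sqrt{1+r}},\qquad r=\frac{a_{s+1}}{a_s}\,\frac{w(y)P(y,x_s)}{w(x_s)G(x_s,y)}\le2\kappa . \tag{7}$$

Define the isometry

$$T|h\rangle=\frac{|h,1\rangle+\sum_y\sqrt{G(x_s,y)}\,|hy,0\rangle}{\sqrt{2d_s}}+\theta_s|h,{\rm idle}\rangle . \tag{8}$$

The term $|h,1\rangle$ is omitted at depth $0$, the sum is omitted at depth $t$, and $\theta_s\ge0$ normalizes the vector. Let $\Xi$ project onto the idle states and the states $|e\rangle|\chi_e\rangle$ for all edges $e$. Set

$$H_\lambda=T^\dagger\Xi T,\qquad 0\le H_\lambda\le I .$$

This is the discriminant of a tree walk with Barker's acceptance rule [18]. A related separation of proposal and acceptance is used in Ref. [4]. The walk is reversible even when $P$ is not, so its Perron state has no bias.

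**Lemma 2 (Tree gap).** For either choice of level factors and every $x$ and $\lambda$, the span of $\mathcal T_x$ is invariant under $H_\lambda$. On this span, the eigenvalue $1$ is simple, with eigenvector

$$|\psi_\lambda\rangle\propto\sum_h\sqrt{M(h)}\,|h\rangle .$$

All other eigenvalues are at most $1-1/(36\kappa Rt^2)$.

The error in the reference enters once, through Eq. (6), and does not multiply along a path. Appendix B proves this lemma and the next proposition.

### C. Posterior isometry and selective phase

Lowering $\lambda$ moves $|\psi_\lambda\rangle$ from the root toward the rest of the tree. Its depth-$t$ component is always a positive multiple of $B|x\rangle$.

**Proposition 1 (Posterior isometry).** The isometry $B$ can be block encoded with error $\zeta$ using $\widetilde O(ctR\sqrt\kappa)$ queries. If $t\ge\tau\log_2(2U)$, then $\widetilde O(ct\sqrt{\kappa R})$ queries suffice.

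**Proposition 2 (Forward-only stationary phase).** Let $J$ append clean ancillas. For every $\phi$ and $\eta>0$, a circuit $\widetilde S_\phi$ with $\widetilde O(C^{\rm hist})$ queries satisfies

$$\|\widetilde S_\phi J-JS_\phi(\Pi_\pi)\|\le\eta .$$

At the same cost, $|\rho\rangle$ can be converted to $|\pi\rangle$ within trace distance $\eta$.

Proposition 2 makes no assumption about the flat discriminant. If $|\rho\rangle$ can be prepared separately, for example by reversible annealing, then (H) is unnecessary. Appendix C gives the proof.

## IV. Resources and reference certificates

### A. Space and gates

The depth is $t=\widetilde O(\tau)$ or $t=\widetilde O(1/\gamma_\infty)$. The construction stores a history, so it uses $\widetilde O(t\log|\Omega|)$ qubits, apart from oracle and arithmetic workspace. This exceeds the space of the flat selector. Between queries it needs only register routing, reflections, and rotations with computed angles.

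### B. Certifying the reference

**Lemma 3 (Local certificate).** If (3) holds and $|(wP)(x)/w(x)-1|\le1/(4\tau)$ for all $x$, then (1) holds with $U=2$ and $V=3$.

This certificate allows strong probability currents, provided that they nearly preserve $w$. Appendix D gives the proof.

A second case is a two-state probe driven by an environment. With probability $1/2$, the environment moves by a kernel with known stationary law $\nu$. Otherwise the probe flips up or down with probabilities $r_\pm(x)\le1/2$, where $r_+/r_-\in[1/A,A]$. Laws with marginal $\nu$ and conditional odds in $[1/A,A]$ form a closed convex set preserved by both moves, so this set contains $\pi$. The reference $w=\nu$ therefore has $U=(1+A)/2$ and $V=2$, whatever the size of the environment.

### C. References accurate only on average

The pointwise bound (1) can be replaced by a second moment, at the price of polynomial dependence on the error.

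**Proposition 3 (Second-moment references).** Assume (2), and let $\chi\ge\max_{s\le t}\sum_y\rho_s(y)^2/\rho(y)$ be known. Then $|\rho\rangle$ can be converted to $|\rho_t\rangle$ within trace distance $\epsilon$ using $\widetilde O(ct\sqrt{\kappa\chi}\,\epsilon^{-4})$ queries.

By Cauchy–Schwarz and contraction in $L^4(\pi)$, one may take $\chi=\|u_0\|_{L^4(\pi)}^2\|1/u_0\|_{L^2(\pi)}$ for every $t$. The trace distance from $|\rho_t\rangle$ to $|\pi\rangle$ is at most $\sqrt{2d_{\rm TV}(\rho_t,\pi)}$, so no bias remains as $t$ grows. Appendix D proves the proposition.

## V. A hard family

Fix $\alpha\le10^{-3}$ and a large integer $N$. The input is an array $z_{y,i,k}\in\mathbb Z_K$, with $y\in[N]$, $i\in\mathbb Z_K$, and $k\in[L]$.

The state space has a hub $o$ and layers $\Lambda_1,\dots,\Lambda_{4L}$. States carry labels $(y,i,a)\in[N]\times\mathbb Z_K^2$ in layers $1,\dots,2L$, and labels $(y,a)$ in layers $2L+1,\dots,3L$. Each remaining layer is a single state.

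Every state in a layer has one successor, which lies in the next layer and has the same label, with these exceptions:

- Leaving layer $L-1+k$, for $k\in[L]$, adds $z_{y,i,k}$ to $a$.
- Leaving layer $2L$ erases $i$.
- Leaving layer $3L$ erases the remaining label.
- The successor of layer $4L$ is $o$.

Off the hub, the chain moves to the successor with probability $1-\alpha$. With probability $\alpha$ it moves to a uniformly random predecessor, or to $o$ from layer $1$.

From the hub it makes each of three entries with probability $\alpha/L$, and otherwise stays:

1. to a uniform state of $\Lambda_1$;
2. to a uniform state of $\Lambda_1$ with $a=0$;
3. to the state in $\Lambda_{4L}$.

This defines $P_1$. The reference is $w(o)=1$ and $w(v)=\varphi(v)/(L|\Lambda_j|)$ for $v\in\Lambda_j$, where

$$\varphi(v)=\begin{cases}\min\{K,2^{j-1}\},& j\le L\text{ and }a\ne0,\\ \min\{K,2^{4L-j}\},& j>3L,\\ K,&\text{otherwise.}\end{cases} \tag{9}$$

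The stationary amplitudes depend on the preimage counts of the maps $i\mapsto\sum_kz_{y,i,k}$. Erasing $i$ coherently accounts for the factor $\sqrt K$ in Theorem 2, and evaluating the sum accounts for $L$.

## VI. Discussion and conclusion

Forward transitions and a crude reference suffice to prepare a nonreversible stationary QSAMPLE to any accuracy. Intermediate stages keep their inverse-square-root dependence on the flat gap. The endpoint cost is linear in the mixing time, and Theorem 2 shows that this is necessary in the worst case.

We have not shown that the factors $\sqrt\kappa$ and $p^{-1/2}$, the space usage, or the error dependence in Proposition 3 are optimal. All results are analytical.

## Appendix A: Block encodings and edge states

We use quantum singular value transformation [19]. Let $f$ be a real polynomial of degree $d$ and definite parity, bounded by $1$ on $[-1,1]$. Given a block encoding of a matrix, one can block encode the result of applying $f$ to its singular values with $d$ uses of the encoding or its inverse. We need two cases.

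*Filtering.* The even Chebyshev polynomial $T_d(x/(1-\gamma))/T_d(1/(1-\gamma))$ equals $1$ at $x=1$. For $d=O(\gamma^{-1/2}\log(1/\zeta))$, its modulus is at most $\zeta$ on $[0,1-\gamma]$.

*Normalization.* There is an odd approximation to the sign function, of degree $O(\delta^{-1}\log(1/\zeta))$, that lies in $[1-\zeta,1]$ on $[\delta,1]$ [19]. For a matrix with orthogonal columns, it normalizes every column of norm at least $\delta$, up to error $\zeta$. It introduces no column-dependent phase.

Products of block encodings are formed with fresh ancillas, and their errors add. Changing an encoded contraction by $\nu$ changes a degree-$d$ transform by at most $2d^3\nu$. Indeed, on Hermitian dilations the Chebyshev recurrence gives $\|T_k(X)-T_k(Y)\|\le k^2\|X-Y\|$, and each Chebyshev coefficient of $f$ has modulus at most $2$. Inverse-polynomial accuracy of the subroutines therefore suffices.

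A history is stored as a depth counter and $t+1$ state registers, with unused registers blank. The isometry (8) takes one controlled call to $O_G$. With entry evaluation, the state (7) takes $O(1)$ queries.

Suppose instead that only $O_P$ is available and $G=P$. By (2), the support of $P$ is symmetric. Write $x=x_s$ and prepare a qubit with amplitudes proportional to

$$\Big(\sqrt{a_sw(x)},\ \sqrt{a_{s+1}w(y)}\Big).$$

On branch $0$, apply $O_P$ from $x$ into a blank register and XOR $y$ into that register. On branch $1$, exchange the roles of $x$ and $y$. Projecting the register onto zero multiplies the two amplitudes by $\sqrt{P(x,y)}$ and $\sqrt{P(y,x)}$.

The result is a positive multiple of $|\chi_{hy}\rangle$ with norm at least $\sqrt p$. Normalization gives this state with $\widetilde O(p^{-1/2})$ queries. The procedure is a coherent analogue of the two-coin algorithm [20].

Multiplying this encoding by its adjoint encodes the edge projector. Edges with $G(x_s,y)=0$ are never reached by (8) from $\mathcal T_x$, so the action on them is irrelevant. In both access models, $H_\lambda$ is thus block encoded with $\widetilde O(c)$ queries.

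## Appendix B: Tree gap and posterior isometry

### 1. Level factors

Any kernel preserving $\pi$ preserves (1), so $1/V\le u_s\le U$ for all $s$.

By (3), $P^\tau=\frac12\mathbf 1\pi+\frac12P'$ for a kernel $P'$ that preserves $\pi$. With $k=\lfloor s/\tau\rfloor$, this gives

$$1-2^{-k}\le u_s\le1+2^{-k}U\le1+2^{1-s/\tau}U. \tag{B1}$$

Both choices of level factors consequently satisfy

$$a_{s+j}\le a_sa_j,\qquad a_j\max_xu_j(x)\le3U. \tag{B2}$$

### 2. Proof of Lemma 2

If $hy$ has zero weight and $G(x_s,y)>0$, then $|\chi_{hy}\rangle=|0\rangle$. Thus $H_\lambda$ does not connect $h$ to $hy$, which proves invariance. By (2), every edge of $\mathcal T_x$ has positive proposal probability.

Take $v(h)=\sqrt{M(h)}f(h)$. For an edge from $h$ to $h'=hy$, Eq. (7) gives $a_{s+1}m(h')=r\,a_sm(h)G(x_s,y)$. The component of $Tv$ on that edge is therefore

$$\sqrt{a_sm(h)G(x_s,y)/2}\;\big(f(h),\ \sqrt r\,f(h')\big).$$

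Let $\nabla f(h)$ be the value of $f$ at $h$ minus its value at the parent. Summing the squared components orthogonal to the edge states gives

$$\langle v,(I-H_\lambda)v\rangle=\sum_{h\ne{\rm root}}\Gamma(h)|\nabla f(h)|^2,\qquad\Gamma(h)=\frac{a_sm(h)}{2(1+r)}\ge\frac{a_sm(h)}{6\kappa}. \tag{B3}$$

Here $s$ is the depth of $h$, and $r$ belongs to its parent edge. The form vanishes exactly for constant $f$.

Let $S(h)$ be the mass of the subtree at a nonroot history $h$ of depth $s$ that ends at $y$. Equations (6) and (B2), together with $\sum_{s\ge1}d_s\le2t$, give

$$S(h)=m(h)\sum_{j=0}^{t-s}d_{s+j}a_{s+j}\frac{u_j(y)}{u_0(y)}\le6tR\,a_sm(h)\le36\kappa Rt\,\Gamma(h). \tag{B4}$$

If $v\perp\psi_\lambda$, then $f$ has $M$-mean zero. Cauchy–Schwarz along each path to the root gives

$$\|v\|^2\le\sum_hM(h)|f(h)-f({\rm root})|^2\le t\sum_{h\ne{\rm root}}S(h)|\nabla f(h)|^2 .$$

By (B3) and (B4), the right side is at most $36\kappa Rt^2\langle v,(I-H_\lambda)v\rangle$. ∎

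### 3. Proof of Proposition 1

The root has mass $\lambda\rho(x)$. By (B2), the rest of the tree has mass

$$Z_x=\sum_{s=1}^td_sa_s\rho_s(x)\le6tU\pi(x).$$

Hence

$$|\psi_\lambda\rangle=\cos\vartheta_\lambda|{\rm root}\rangle+\sin\vartheta_\lambda|{\rm rest}\rangle,\qquad\tan^2\vartheta_\lambda=\frac{Z_x}{\lambda\rho(x)},$$

where $|{\rm rest}\rangle$ does not depend on $\lambda$.

Let $n=\lceil\log_4(6R)\rceil$. Start at the root and project successively onto $\psi_\lambda$ for $\lambda=4^nt,4^{n-1}t,\dots,t$.

The first angle is at most $45^\circ$, since $4^nt\rho(x)\ge Z_x$. Each later step doubles the tangent, so it also turns by at most $45^\circ$. The angles sum to less than $90^\circ$. Concavity of $\ln\cos$ gives $\cos\vartheta\ge2^{-\vartheta/90^\circ}$ on $[0,45^\circ]$. The product of the overlaps is therefore positive and at least $1/2$.

At $\lambda=t$, the total mass is at most $7tU\pi(x)$, and depth $t$ has mass $ta_t\rho_t(x)$. Projecting onto depth $t$ thus yields

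$$|x\rangle\longmapsto\beta_xB|x\rangle,\qquad\beta_x\ge\frac12\sqrt{\frac{a_tu_t(x)}{7U}} . \tag{B5}$$

By Lemma 2 and Appendix A, this map is block encoded to any inverse-polynomial accuracy with $\widetilde O(ct\sqrt{\kappa R})$ queries. Different roots lie in orthogonal invariant subspaces, so the error bound holds in operator norm.

For choice (I) with $t\ge\tau\log_2(2U)$, we have $a_t=U$ and $u_t\ge1/2$, so $\beta_x\ge1/8$. For choice (II), $u_t\ge1/V$ gives $\beta_x\ge1/(6\sqrt R)$. Normalizing the columns proves both claims. ∎

## Appendix C: Stationary phase and transport

### 1. Proof of Lemma 1

Summing over the interior states of a history gives

$$(F^\dagger B)(y,x)=\sqrt{\frac{\rho(y)}{\rho_t(x)}}\,P^t(y,x)=\sqrt{u_0(y)}\;\mathcal D^t(y,x)\;u_t(x)^{-1/2}.$$

Replacing $\mathcal D^t$ by $\Pi_\pi$ changes this operator by at most $\sqrt R\,\delta_t$. The result is $|\rho\rangle\langle v|$, where $v=\sqrt\pi\,u_t^{-1/2}$.

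Pointwise, $|u_t^{-1/2}-1|\le\sqrt V\,|u_t-1|$. Also,

$$\sqrt\pi\,(u_t-1)=(\mathcal D^t-\Pi_\pi)^{\mathsf T}(\sqrt\pi\,u_0),\qquad\|\sqrt\pi\,u_0\|^2\le U .$$

Thus $\|v-\sqrt\pi\|\le\sqrt R\,\delta_t$, and the triangle inequality finishes the proof. ∎

### 2. Proof of Proposition 2

The decomposition of $P^\tau$ gives $\delta_t\le2^{-\lfloor t/\tau\rfloor}$. If $k$ attains $\gamma_\infty$, then $\delta_k^2=1-k\gamma_\infty$, and submultiplicativity gives $\delta_t\le e^{-(t\gamma_\infty-1)/2}$.

Choose

$$t=\tau\lceil\log_2(2R/\zeta)\rceil\qquad\text{or}\qquad t=\big\lceil\gamma_\infty^{-1}(1+2\ln(2R/\zeta))\big\rceil ,$$

with level factors (I) or (II), respectively. Lemma 1 and Proposition 1 then give a circuit $C$, of cost $\widetilde O(C^{\rm hist})$, whose accepted block $A$ satisfies

$$\big\|A-|\rho\rangle\langle\pi|\big\|\le2\zeta,\qquad\|A^\dagger A-\Pi_\pi\|\le4\zeta .$$

Apply $C$, multiply its accepted subspace by $e^{i\phi}$, and apply $C^\dagger$. The response identity of Ref. [6, Proposition 1 and Appendix C] bounds the clean-input error of this circuit, relative to $S_\phi(\Pi)$, by $2\|A^\dagger A-\Pi\|^{1/2}$ for any projector $\Pi$. Here the error is at most $4\sqrt\zeta$, so $\zeta=\eta^2/16$ suffices.

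Applying $C^\dagger$ to $|\rho\rangle$, embedded in the accepted subspace, gives a state whose overlap with $J|\pi\rangle$ is at least $1-2\zeta$. Its trace-distance error is at most $2\sqrt\zeta$. ∎

### 3. Proof of Theorem 1

We use the transport theorem of Ref. [6, Theorem 1], which rests on fixed-point amplitude amplification [21]. It concerns any sequence of states with adjacent squared overlaps at least $\underline q_i$ and clean-register selective phases of cost $\widetilde O(C_i)$. It maps the first state to within trace distance $\epsilon$ of the last, at cost $\widetilde O\big(\sum_i\max\{C_i,C_{i+1}\}/\sqrt{\underline q_i}\big)$.

Apply it to

$$|\pi_0\rangle,\ |\mu_0\rangle,\ \dots,\ |\mu_\ell\rangle,\ |\pi_\ell\rangle .$$

Proposition 2 supplies the two outer phases, and (H) supplies the others. Padding with zero ancillas gives a common embedding. The two new squared overlaps are $1-b_0^2$ and $1-b_\ell^2$, which gives (5). ∎

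## Appendix D: Reference certificates

### 1. Proof of Lemma 3

Iterating the hypothesis gives $\frac34u_0\le u_\tau\le e^{1/4}u_0$. The decomposition of $P^\tau$ gives $\frac12\le u_\tau\le\frac12(1+\max u_0)$. Together they imply $u_0\ge\frac12e^{-1/4}>\frac13$ and $\max u_0\le2$. ∎

### 2. Proof of Proposition 3

Take $a_s=1$, and define $\mathcal R_x=\sum_hS(h)^2/\Gamma(h)$, summed over the nonroot histories of $\mathcal T_x$. Over all roots, the histories of a given depth that end at $y$ have total weight $\rho(y)$. Equation (B3), the equality in (B4), and Minkowski's inequality therefore give

$$\sum_x\mathcal R_x\le6\kappa t(2t)^2\chi .$$

We also have $Z_x\ge t\rho_t(x)$, $\sum_xZ_x\le2t$, and $\sum_x\rho_t(x)Z_x/\rho(x)\le2t\chi$. By Markov's inequality, outside a set of $\rho_t$-probability at most $3\epsilon^2$,

$$\frac{\mathcal R_x}{Z_x}\le\frac{24\kappa t^2\chi}{\epsilon^2},\qquad\frac{Z_x+t\rho(x)}{t\rho_t(x)}\le\frac3{\epsilon^2},\qquad\frac{Z_x}{\rho(x)}\le\frac{2t\chi}{\epsilon^2}. \tag{D1}$$

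Call such roots good. Run the projections of Appendix B with $n=\lceil\log_4(2\chi/\epsilon^2)\rceil$. For good roots, the ideal amplitude is $\beta_x\ge\epsilon/4$.

The ideal trajectory stays in the plane of $|{\rm root}\rangle$ and $|{\rm rest}\rangle$. Let $\psi^\perp$ be the unit vector in this plane orthogonal to $\psi_\lambda$. For $v=\sqrt M f$,

$$|\langle\psi^\perp,v\rangle|^2\le\frac1{Z_x}\Big|\sum_hS(h)\nabla f(h)\Big|^2\le\frac{\mathcal R_x}{Z_x}\langle v,(I-H_\lambda)v\rangle .$$

Taking $v$ to be the component of $\psi^\perp$ with eigenvalues above $1-\gamma$ shows that this component has norm at most $\sqrt{\gamma\mathcal R_x/Z_x}$.

Filters with $\gamma^{-1/2}=\Theta((n+1)t\sqrt{\kappa\chi}\,\epsilon^{-3})$ thus produce every good column with error at most $\epsilon^2/8$. Normalization at threshold $\epsilon/8$ multiplies the cost by $\widetilde O(1/\epsilon)$. It gives a root-preserving contraction $\widetilde B$ with $\operatorname{Re}\langle x|\widetilde B^\dagger B|x\rangle\ge1-O(\epsilon^2)$ for good $x$.

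Since $F|\rho\rangle=B|\rho_t\rangle$, we obtain $\operatorname{Re}\langle\rho_t|\widetilde B^\dagger F|\rho\rangle\ge1-O(\epsilon^2)$. Rescaling $\epsilon$ proves the claim. ∎

## Appendix E: Proof of Theorem 2

Write $P=P_1$ and $\pi=\pi_1$. Implicit constants depend only on $\alpha$.

### 1. Reference and mixing parameters

For $v\ne o$, let $q_n(v)$ be the probability that the chain started at $o$ is at $v$ at time $n$ and avoids $o$ at times $1,\dots,n$. Then $q(v):=\sum_nq_n(v)=\pi(v)/\pi(o)$. Put $q(o)=1$.

During an excursion, the layer index is a nearest-neighbor walk that rises with probability $1-\alpha$. It visits each layer at most twice in expectation. It falls $d$ layers below a given starting layer with probability at most $(\alpha/(1-\alpha))^d$. In particular, from layer $1$ it crosses all layers with probability at least $1/2$.

Each step maps the uniform law on a layer to the uniform law on the adjacent layer. Conditional on the layer trajectory, the position is thus uniform for entry types 1 and 3. For type 2, it has at most $K$ times the uniform density. Hence, for $v\in\Lambda_j$,

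$$\frac{\alpha}{2L|\Lambda_j|}\le q(v)\le\frac{6\alpha K}{L|\Lambda_j|},\qquad\sum_{v\ne o}q(v)\le24\alpha . \tag{E1}$$

The factor $K$ can be dropped in the first two cases of (9). For single-state layers this is immediate. To reach a state with $j\le L$ and $a\ne0$, a type-2 excursion must reach layer $2L+1$ and then fall by more than $L$ layers. This has probability at most $2^{-L}\le1/K$.

It follows that $1\le w/q\le2K/\alpha$. Both $\sum w$ and $\sum q$ are independent of $z$. So (1) holds with input-independent $U,V$ and $R=2K/\alpha$.

Along an edge between layers, $\varphi$ changes by a factor of at most $2$. The two flows in (2) therefore have ratio at most $2/\alpha$. The ratio is at most $2$ on edges between $o$ and $\Lambda_1$, and at most $1/\alpha$ on the edge between $o$ and $\Lambda_{4L}$. Thus $\kappa=2/\alpha$ is valid.

By Hoeffding's inequality, an excursion survives $n\ge10L$ steps with probability $e^{-\Omega(n)}$. Since $K\le2^L$, there is $s_0=O(L)$ with $\sum_{n>s_0}q_n(v)\le q(v)/10$ for all $v\ne o$. The last-exit formula is

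$$P^s(o,v)=\sum_{n\le s}P^{s-n}(o,o)\,q_n(v).$$

It first gives $P^s(o,o)\ge1-24\alpha$ for all $s$. It then gives $P^s(o,v)\ge0.8\,\pi(v)$ for $s\ge s_0$. From any state, the hub is reached within $O(L)$ steps with probability at least $0.9$. Hence $\tau=O(L)$.

### 2. Flat discriminant

The support of $D$ is connected and $D(o,o)>0$, so $D$ is primitive. Off the hub, $D=X+X^{\mathsf T}$, where $X$ raises the layer. The rows of $X$ have disjoint supports and norms at most $\sqrt\alpha$. Interlacing therefore gives $\lambda_2(D)\le2\sqrt\alpha\le1/5$.

Also $\omega\ge D(o,o)\ge1-3\alpha$. The spectral condition in (H) thus holds with a constant gap.

The inequality $D(o,o)\le\langle o|\mu\rangle^2+\frac15(1-\langle o|\mu\rangle^2)$ gives $\langle o|\mu\rangle^2\ge1-4\alpha$. Since $\pi(o)\ge1-24\alpha$, the triangle inequality gives $b_1\le7\sqrt\alpha$. Choose $\alpha$ so that this is at most $\beta$.

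Let every row of $P_0$ put mass $1-\alpha$ on $o$ and spread the rest uniformly. Then $b_0=0$, and $\underline q_0=1/2$ is valid. This proves items 1 and 2.

### 3. A test vector

Let $n_{y,a}$ be the number of indices $i$ with $\sum_kz_{y,i,k}=a$. Consider a type-2 excursion in a layer $2L<j\le3L$. If it has not yet visited layer $3L+1$, its label has law $n_{y,a}/(NK)$. Otherwise the label is uniform. Hence

$$q(j;y,a)=\frac{A_j+B_jn_{y,a}}{LNK},$$

where $A_j,B_j\in[\alpha/2,6\alpha]$ are independent of $z$.

Define

$$|e_{y,a}\rangle=\frac1{\sqrt L}\sum_{j=2L+1}^{3L}|j;y,a\rangle,\qquad|\Phi_z\rangle=\frac1{\sqrt{NK}}\sum_{y,a}(n_{y,a}-1)|e_{y,a}\rangle .$$

Then $\langle e_{y,a}|\pi\rangle=f(n_{y,a})/\sqrt{NK}$ for an increasing function $f$. Moreover $f(1)-f(0)\ge c_0$ for a constant $c_0>0$. Since $\sum_{y,a}(n_{y,a}-1)=0$,

$$\langle\Phi_z|\pi\rangle=\frac1{NK}\sum_{y,a}(n_{y,a}-1)\big(f(n_{y,a})-f(1)\big)\ge c_0\,\frac{\#\{(y,a):n_{y,a}=0\}}{NK}.$$

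For uniform $z$, the last fraction has mean $(1-1/K)^K\ge1/4$, and $\mathbb E\|\Phi_z\|^2\le1$. Set $\epsilon_0=c_0^2/32$. Any output $\sigma_z$ within trace distance $\epsilon_0$ of $\Pi_\pi$ then satisfies

$$\mathbb E_z\langle\Phi_z|\sigma_z|\Phi_z\rangle\ge c_0^2/16-\epsilon_0=\epsilon_0 . \tag{E2}$$

### 4. Progress per query

Each row of $P$ depends on at most two entries of $z$. Choose the unitary extension of $O_P$ so that its action controlled on $x$ depends only on row $x$. Every allowed query can then be simulated with $O(1)$ queries to $z$. It suffices to bound the number $Q$ of queries to $z$.

Purify the algorithm and hold $z$ in uniform superposition. In the Fourier basis, each pair $(y,i)$ has a register $|\nu\rangle$ with $\nu\in\mathbb Z_K^L$, initially zero. In the phase-oracle form, a query shifts one coordinate of one such register, controlled by the algorithm's query register.

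Let $|\nu|$ denote Hamming weight, and put $\theta(\nu)=\max\{0,1-2|\nu|/L\}$. For $\xi\in\mathbb Z_K\setminus\{0\}$, define

$$W_\xi|\nu\rangle=\theta(\nu-\xi\mathbf 1)\,|\nu-\xi\mathbf 1\rangle,\qquad E_{y,\xi}=\frac1{\sqrt K}\sum_iW_\xi^{(y,i)},$$

where the superscript specifies the register. The progress of a state $\psi$ is

$$\mathcal P(\psi)=\Big(\sum_{y,\xi}\|E_{y,\xi}\psi\|^2\Big)^{1/2}.$$

It is initially zero and is unchanged by input-independent operations.

Let $X|\nu\rangle=|\nu'\rangle$ shift one coordinate. Then

$$[W_\xi,X]|\nu\rangle=\big(\theta(\nu'-\xi\mathbf 1)-\theta(\nu-\xi\mathbf 1)\big)|\nu'-\xi\mathbf 1\rangle .$$

The coefficient has modulus at most $2/L$. It can be nonzero only if $\xi$ is a strict majority symbol of $\nu$ or $\nu'$, so at most two values of $\xi$ contribute. Thus $\sum_\xi[W_\xi,X]^\dagger[W_\xi,X]$ is diagonal and at most $8/L^2$.

A shift in register $(y,i)$ commutes with all other terms of the operators $E$. One query therefore raises $\mathcal P$ by at most $3/(L\sqrt K)$. The final state $\psi$ satisfies

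$$\mathcal P(\psi)\le\frac{3Q}{L\sqrt K}. \tag{E3}$$

### 5. Success forces progress

Let $\widehat\Phi$ append $|\Phi_z\rangle$ as the output register, controlled on $z$. Fourier expansion of $n_{y,a}-1$ gives

$$\widehat\Phi=\frac1{\sqrt{NK}}\sum_{y,\,\xi\ne0}|\hat e_{y,\xi}\rangle\otimes Y_{y,\xi},\qquad Y_{y,\xi}=\frac1{\sqrt K}\sum_iX_{\xi\mathbf 1}^{(y,i)} .$$

Here the vectors $\hat e_{y,\xi}$ are the orthonormal Fourier transforms of the $e_{y,a}$, and $X_{\xi\mathbf 1}$ shifts $\nu$ by $\xi\mathbf 1$.

Call $y$ untouched if all registers $(y,i)$ are zero. On that subspace, $Y_{y,\xi}=E_{y,\xi}^\dagger$. Both operators have norm at most $\sqrt K$.

Put $g=\widehat\Phi^\dagger\psi$. By (E2), $\|g\|^2\ge\epsilon_0$. Every Fourier basis component of $g$ has at most $Q+1$ touched indices. Therefore

$$\widehat\Phi g=\frac1{\sqrt{NK}}\sum_{y,\xi}|\hat e_{y,\xi}\rangle\otimes E_{y,\xi}^\dagger g+g',\qquad\|g'\|^2\le\frac{4K(Q+1)}N\|g\|^2 .$$

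Cauchy–Schwarz gives $\|g\|^2=\langle\widehat\Phi g,\psi\rangle\le\|g\|\,\mathcal P(\psi)+\|g'\|$. Combining this with (E3),

$$\sqrt{\epsilon_0}\le\frac{3Q}{L\sqrt K}+2\sqrt{\frac{K(Q+1)}N}.$$

Take $N\ge32LK^{3/2}/\epsilon_0$. If $Q\le L\sqrt K$, the last term is at most $\sqrt{\epsilon_0}/2$. In all cases, therefore, $Q\ge\sqrt{\epsilon_0}\,L\sqrt K/6$. This proves item 3. ∎
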